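# $\mathcal N=1$ Duality with Light Mesons from $\mathcal N=2$ Duality at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $\mathcal N=1$ supersymmetric QCD with gauge group U($N$) and $N+2\le N_f\le 2N-2$ flavors as a deformation of $\mathcal N=2$ QCD. In earlier work the chiral limit required a large adjoint mass $\mu$, and the Seiberg meson $M$ was inferred from anomaly matching. We show that the chiral limit can be reached at arbitrarily small $\mu$. We add a massive singlet that cancels the quartic superpotential, so that the theory differs from $\mathcal N=1$ QCD only by $D$ terms. At the baryonic root the Seiberg–Witten dynamics cancels the mass of this singlet exactly and turns it into $M$. The whole Seiberg dual follows at weak coupling, including the kinetic term of $M$, its Yukawa coupling, and the scale matching relation with its sign. For $N_f<3N/2$ we calculate the meson masses in the $r=N$, zero and $\Lambda$ vacua. For the theory without the singlet, a dispersion relation gives $m_M\lesssim m+\Lambda_1^2/\mu$, where $m$ is the quark mass and $\Lambda_1$ the $\mathcal N=1$ scale. This corrects the earlier bound $m_M\lesssim m$.

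## 1 Introduction

The Seiberg dual [1, 2] of supersymmetric QCD (SQCD) has three ingredients: a gauge group with

$$\tilde N=N_f-N \tag{1.1}$$

colors, dual quarks, and a neutral meson $M$. The first two can be obtained from the Seiberg–Witten solution [3] of $\mathcal N=2$ SQCD deformed by a small adjoint mass $\mu$. The meson has resisted such a derivation. The reason is that the adjoint field leaves behind a quartic superpotential proportional to $1/\mu$. Chiral symmetry is therefore restored only at large $\mu$, where the $\mathcal N=2$ solution does not determine the spectrum.

Argyres, Plesser and Seiberg [4] found the dual gluons and quarks at the root of the baryonic branch. They attributed the mesons to other branches, which merge with it as $\mu\to\infty$. In [5, 6] the meson is an auxiliary field that is expected to acquire a kinetic term. Bolognesi [7] proposed a different vacuum and superpotential, and conjectured how $M$ emerges there. Free mesons were later argued to appear at deformed Argyres–Douglas points, on the basis of central charges and anomalies [8].

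Shifman and Yung developed the dual description of the U($N$) theory in [9, 10] and addressed the chiral limit in [11]. For $N_f<3N/2$ they considered the $r=N$ vacuum and the zero vacua, where the gaugino condensate is absent or small. They argued from 't Hooft matching that a strongly coupled sector must supply $M$ at large $\mu$, with mass $m_M\lesssim m$. The action of $M$ was postulated. The remaining $\Lambda$ vacua were left without a weakly coupled description.

In this paper we separate the chiral limit from the large-$\mu$ limit. We promote the quark mass matrix to a field $X$ and give it a mass opposite to that of the adjoint. The two quartic superpotentials then cancel for any $\mu$. At small $\mu$ we calculate the low-energy theory and find that it is Seiberg's dual, with $M$ included. Anomaly matching is not used. The calculation covers $N+2\le N_f\le2N-2$, and for $N_f<3N/2$ it yields the meson masses in all three families of vacua.

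Several ingredients are known. A dynamical mass matrix without a mass term defines the $M$ model [12]. A massive singlet without the adjoint was studied by Chernyak [13]. Opposite adjoint masses are familiar from the conifold theory [14]. The transformation of the adjoint superpotential under duality appears in [6] and, as a Weyl reflection of a quiver, in [15], where its consistency with scale matching was also noted. To our knowledge, the use of the cancellation to obtain a propagating massless $M$ at small $\mu$ is new.

Our derivations rest on the published $\mathcal N=2$ solution, holomorphy and weak-coupling effective field theory. To carry the infrared phase from small to large $\mu$ we need one further assumption: varying $D$ terms causes no phase transition. This assumption is standard in the subject, and we do not prove it. It is used only in Sec. 6.1.

The plan is as follows. Section 2 defines the model. In Sec. 3 we review the $\mathcal N=2$ dual and find how ${\rm tr}\,\Phi^2$ is represented in it. Section 4 derives the Seiberg dual and Sec. 5 its mass spectrum. In Sec. 6 we return to large $\mu$ and bound the meson mass in the theory without $X$. Section 7 gives our conclusions.

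## 2 The chiral limit at small $\mu$

We start from $\mathcal N=2$ U($N$) SQCD with scale $\Lambda$ and put

$$b=N-\tilde N=2N-N_f,\qquad b\ge2,\quad \tilde N\ge2 . \tag{2.1}$$

The quarks $Q$ and $\tilde Q$ are $N\times N_f$ and $N_f\times N$ matrices. We write tr for color traces and Tr for flavor traces. We add a neutral $N_f\times N_f$ chiral field $X$ with Kähler potential $\gamma^{-1}{\rm Tr}\,X^\dagger X$, and take

$$\mathcal W={\rm Tr}\,\tilde Q\Phi Q+{\rm Tr}\,X\tilde QQ+\frac\mu2\,{\rm tr}\,\Phi^2-\frac\nu2\,{\rm Tr}\,(X-m)^2 . \tag{2.2}$$

The coupling $\gamma$ is small. Like the U(1) gauge coupling, it has a Landau pole at an exponentially large scale, below which the theory is cut off. At $\nu\to\infty$ the field $X$ is frozen at $m$, and we recover the theory of [11] up to factors of $\sqrt2$.

Let us change variables to

$$\Phi'=\Phi+\frac{Q\tilde Q}{\mu},\qquad X'=X-m-\frac{\tilde QQ}{\nu}. \tag{2.3}$$

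This map is invertible and triangular, with unit Jacobian. It gives

$$\mathcal W=\frac\mu2\,{\rm tr}\,\Phi'^2-\frac\nu2\,{\rm Tr}\,X'^2+{\rm Tr}\,m\tilde QQ-\frac1{2\mu_*}{\rm Tr}\,(\tilde QQ)^2,
\qquad \frac1{\mu_*}=\frac1\mu-\frac1\nu . \tag{2.4}$$

Rescaling $\Phi'$ and $X'$ removes $\mu$ and $\nu$ from the first two terms. The rescaling of $\Phi'$ is anomalous and multiplies the instanton factor by $\mu^N$. Hence all $F$ terms depend only on $m$, $\mu_*$ and

$$\Lambda_1^{3N-N_f}=\mu^N\Lambda^b . \tag{2.5}$$

At fixed $m$, $\mu_*$ and $\Lambda_1$, a change of $\mu$ changes only the Kähler potential. We thus have a line of theories with the same holomorphic data. At one end $\mu=\mu_*$ and $\nu=\infty$. This is the theory of [11], with adjoint mass $\mu_*$. At the other end $\mu\ll\Lambda$, and $\mathcal N=2$ supersymmetry is only weakly broken.

The chiral limit is $m=0$, $\mu_*=\infty$, that is,

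$$m=0,\qquad \nu=\mu . \tag{2.6}$$

There the $F$ terms are those of massless $\mathcal N=1$ SQCD with no superpotential, together with two decoupled mass terms. Condition (2.6) is compatible with $\mu\ll\Lambda$.

## 3 Duality at the baryonic root

### 3.1 The $\mathcal N=2$ dual theory

In this section $X$ is a background mass matrix. We collect the results we need from [4, 9]. The Seiberg–Witten curve is

$$y^2=P(x)^2-4\Lambda^b\det(x+X),\qquad P=x^N+p_1x^{N-1}+p_2x^{N-2}+\dots, \tag{3.1}$$

with

$${\rm tr}\,\Phi=-p_1,\qquad u\equiv\tfrac12{\rm tr}\,\Phi^2=\tfrac12p_1^2-p_2 . \tag{3.2}$$

For $b=2$ the operator $u$ is defined up to an additive constant, which we ignore.

The baryonic root lies at $X=0$, $P=x^N+\Lambda^bx^{\tilde N}$. Near it, and at energies below $\Lambda$, the theory is an infrared-free $\mathcal N=2$ gauge theory with group

$${\rm U}(\tilde N)\times{\rm U}(1)^b . \tag{3.3}$$

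It has $N_f$ fundamental hypermultiplets $D,\tilde D$, the quark-like dyons, and $b$ singlet hypermultiplets $E_J,\tilde E_J$. We choose the U(1) basis so that $E_J$ is charged only under the $J$-th factor and $D$ only under U($\tilde N$). With $\varphi$ and $\psi_J$ denoting the vector multiplet scalars,

$$\mathcal W_{\mathcal N=2}={\rm Tr}\,\tilde D\varphi D+{\rm Tr}\,X\tilde DD+\sum_J\psi_J\tilde E_JE_J . \tag{3.4}$$

Finally, the derivatives $\partial u/\partial\psi_J$ at the root are nonzero and of order $\Lambda$.

### 3.2 The operator ${\rm tr}\,\Phi^2$

We need $u$ as a function of the low-energy fields at $\psi_J=0$. Call this function $u_0(\varphi,X)$. It is a power series in gauge and flavor invariants.

The anomaly-free discrete $R$ symmetry multiplies $\Phi$, $X$ and $\varphi$ by $e^{2\pi i/b}$. It fixes the root and preserves the locus $\psi_J=0$. Therefore only terms of degree $2,\ 2+b,\ 2+2b,\dots$ occur. The quadratic part is

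$$c_1{\rm tr}\,\varphi^2+c_2{\rm Tr}\,X^2+c_3({\rm tr}\,\varphi)^2+c_4({\rm Tr}\,X)^2+c_5\,{\rm tr}\,\varphi\,{\rm Tr}\,X . \tag{3.5}$$

To find the coefficients, take $X$ diagonal with small generic eigenvalues $X_A$. Split the flavors into a set $I$ of $N$ elements and a set $K$ of $\tilde N$ elements. Consider the point

$$P=\prod_{A\in I}(x+X_A)+\Lambda^b\prod_{A\in K}(x+X_A), \tag{3.6}$$

which is the $r=N$ vacuum. There the curve is a perfect square,

$$y^2=\Big[\prod_{A\in I}(x+X_A)-\Lambda^b\prod_{A\in K}(x+X_A)\Big]^2 . \tag{3.7}$$

It has $b$ double roots at $x^b\approx\Lambda^b$. These are already present at the baryonic root, so all $E_J$ are massless and $\psi_J=0$. The other $\tilde N$ double roots lie at $x\approx-X_A$ with $A\in K$. They signal one massless dyon for each flavor in $K$, so $\varphi=-{\rm diag}(X_A)_{A\in K}$.

The second term in (3.6) has degree $N-b$. It does not affect $p_1$, and contributes at most a constant to $p_2$. Hence

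$$u=\tfrac12\sum_{A\in I}X_A^2,\qquad {\rm tr}\,\Phi=-\sum_{A\in I}X_A . \tag{3.8}$$

Let $i_j$ and $k_j$ be the sums of $X_A^j$ over $I$ and $K$. Comparing (3.5) with (3.8) gives

$$c_1k_2+c_2(k_2+i_2)+c_3k_1^2+c_4(k_1+i_1)^2-c_5k_1(k_1+i_1)=\tfrac12 i_2 . \tag{3.9}$$

Instantons of the dual theory are suppressed by $(X/\Lambda)^b$ and do not enter at this order. Since $N,\tilde N\ge2$, the quantities $i_1,i_2,k_1,k_2$ are independent. Thus $c_2=-c_1=\frac12$ and $c_3=c_4=c_5=0$:

$$u_0=\tfrac12{\rm Tr}\,X^2-\tfrac12{\rm tr}\,\varphi^2+\rho . \tag{3.10}$$

The remainder $\rho$ starts at degree $b+2\ge4$, with coefficient $\Lambda^{-b}$. The same argument gives, at $\psi_J=0$,

$${\rm tr}\,\Phi=-{\rm Tr}\,X-{\rm tr}\,\varphi+\dots \tag{3.11}$$

When $X$ is a parameter, the term $\frac12{\rm Tr}\,X^2$ in (3.10) is a constant and is usually dropped. For us it is the essential term.

### 3.3 The dual scale

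Near the root $P$ has $\tilde N$ small zeros and $b$ large ones. Write $P=\Lambda^b\tilde P(x)U(x)$, where $\tilde P$ is the monic polynomial with the small zeros. For $|x|\ll\Lambda$ we have $U\approx1$, and (3.1) becomes

$$(y/\Lambda^b)^2=\tilde P(x)^2-4\Lambda^{-b}\det(x+X). \tag{3.12}$$

This is the curve of the U($\tilde N$) theory in the conventions of (3.1). Its instanton factor, including the phase, is

$$\tilde\Lambda^{2\tilde N-N_f}=\Lambda^{-b}. \tag{3.13}$$

## 4 Intermediate $\mu$

### 4.1 Emergence of the $M$ meson

We now make $X$ dynamical and take $m\ll\mu\ll\Lambda$, with $\nu$ of order $\mu$. The Wilsonian superpotential is

$$\mathcal W=\mathcal W_{\mathcal N=2}+\mu\,u(\varphi,\psi,X)-\frac\nu2{\rm Tr}\,(X-m)^2 . \tag{4.1}$$

This expression is exact, by the argument of [3]. Under ${\rm U}(1)\subset{\rm SU}(2)_R$ the hypermultiplet scalars have charge 1, while $\mu$, $\nu$ and $\mathcal W$ have charge 2. The quantities $\varphi$, $\psi$, $X$, $m$ and $\Lambda$ are neutral. Regularity at $\mu=\nu=0$ then allows only terms of zeroth and first order in $\mu$ and $\nu$. The Kähler parameter $\gamma$ cannot enter $\mathcal W$, so these terms can be calculated with $X$ as a background.

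The $\psi_J$ equations give $\tilde E_JE_J=-\mu\,\partial u/\partial\psi_J\sim\mu\Lambda$. The $E_J$ equations then set $\psi_J=0$. The Abelian sector is Higgsed at the scale $\sqrt{\mu\Lambda}\ll\Lambda$, where it is weakly coupled, and we integrate it out. Using (3.10) we obtain

$$\mathcal W={\rm Tr}\,\tilde D\varphi D+{\rm Tr}\,X\tilde DD-\frac\mu2{\rm tr}\,\varphi^2+\frac\mu2{\rm Tr}\,X^2-\frac\nu2{\rm Tr}\,(X-m)^2+\mu\rho . \tag{4.2}$$

The coefficient of ${\rm Tr}\,X^2$ is $(\mu-\nu)/2$. It vanishes precisely at the point (2.6) where the quartic coupling of the quarks cancels. The remainder $\rho$ contains no quadratic terms, so **in the chiral limit all $N_f^2$ components of $X$ are exactly massless**.

This is a dynamical result. The value $\nu=\mu$ was fixed in Sec. 2 without reference to the strong dynamics, whereas $c_2=\frac12$ came from the curve. Any other value of $c_2$ would have left $X$ massive.

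### 4.2 Connection to Seiberg's duality

We drop $\rho$ for now and return to it in Sec. 4.3. Integrating out $\varphi$ gives $\varphi=D\tilde D/\mu$ and

$$\mathcal W=\frac1{2\mu}{\rm Tr}\,(\tilde DD+\mu X)^2-\frac\nu2{\rm Tr}\,(X-m)^2 . \tag{4.3}$$

Define

$$Z=\nu(X-m),\qquad Y=\tilde DD+\mu m,\qquad s=\sqrt{\mu/\nu},\qquad 1-s^2=\mu/\mu_* . \tag{4.4}$$

We take the branch with $s=1$ at $\nu=\mu$. The $X$ equation of the microscopic theory says that $Z=\tilde QQ$ in the chiral ring. In these variables

$$2\mu\,\mathcal W={\rm Tr}\left[Y^2+2s^2YZ-s^2(1-s^2)Z^2\right].$$

For $s\neq0$ we can trade $Z$ for

$$M=sZ+\frac{Y}{1+s}. \tag{4.5}$$

Direct expansion shows that the bracket equals $2YM-(1-s^2)M^2$ under the trace. Therefore

$$\boxed{\ \mathcal W=\frac1\mu{\rm Tr}\,M\tilde DD+{\rm Tr}\,mM-\frac1{2\mu_*}{\rm Tr}\,M^2\ } \tag{4.6}$$

The $M$ equation is $Y=(1-s^2)M$. Substituting it in (4.5) gives $M=Z$, so $M=\tilde QQ$ in the chiral ring.

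Equation (4.6) is Seiberg's superpotential, with the mass and quartic deformations used in [16, 17]. At $s=0$, which is the theory without $X$, the map (4.5) degenerates and $M$ reduces to the dyon bilinear $Y$. This explains why no independent meson was seen at intermediate $\mu$ in [10, 11].

The mass parameter of $\varphi$ in (4.2) is $-\mu$. By (3.13), the scale of the dual $\mathcal N=1$ theory is $\tilde\Lambda_1^{3\tilde N-N_f}=(-\mu)^{\tilde N}\Lambda^{-b}$. Multiplying by (2.5), we find

$$\Lambda_1^{3N-N_f}\,\tilde\Lambda_1^{3\tilde N-N_f}=(-1)^{\tilde N}\mu^{N_f}. \tag{4.7}$$

This is the matching relation of [2]. It has the correct sign, and it involves the same $\mu$ as the Yukawa coupling in (4.6).

### 4.3 Effective action

The field $M$ inherits its kinetic term from $X$. Up to Kähler transformations,

$$\frac1\gamma{\rm Tr}\,X^\dagger X=\frac1{\Omega^2}{\rm Tr}\,\Big|M-\frac{\tilde DD}{1+s}\Big|^2,\qquad \Omega^2=\gamma|\mu\nu| . \tag{4.8}$$

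The terms containing $\tilde DD$ have dimension five or six and are suppressed by $\Omega$. We take $\gamma$ small enough that $\Omega$ lies below the mass of $\varphi$. For energies and fields below $\Omega$,

$$\mathcal K=\frac1{\Omega^2}{\rm Tr}\,M^\dagger M+{\rm Tr}\,D^\dagger D+{\rm Tr}\,\tilde D^\dagger\tilde D . \tag{4.9}$$

Loops change $\Omega$ by relative amounts of order $\gamma$ times a logarithm, and renormalize $D$ logarithmically. We suppress these logarithms. The normalization of $M$, which had to be postulated in [11], is thus calculated. It does not depend on $m$.

At $m=0$, $\mu_*=\infty$, the action (4.6), (4.9) has the full chiral symmetry. If $Q\to QL^\dagger$ and $\tilde Q\to R\tilde Q$, then $M\to RML^\dagger$, and the Yukawa coupling requires

$$\tilde D\to L\tilde D,\qquad D\to DR^\dagger . \tag{4.10}$$

The anomaly-free $R$ charges are $N/N_f$ for the dyons and $2\tilde N/N_f$ for $M$. These are Seiberg's assignments, so the 't Hooft conditions hold as a consequence of the derivation.

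It remains to consider $\rho$. Its terms are at least quartic in $M$ and $\tilde DD$. For $N_f\le3N/2$ the dual theory is infrared free, and they are irrelevant by power counting. For $N_f>3N/2$ the action is still weakly coupled where we derived it, and it runs toward Seiberg's interacting fixed point. There the same terms have $R$ charge at least $8\tilde N/N_f>2$ and are again irrelevant.

### 4.4 The SU($N$) theory

For the gauge group SU($N$) we set $m=0$ and replace the last term of (2.2) by

$$-\frac\mu2\Big[{\rm Tr}\,X^2-\frac1{\tilde N}({\rm Tr}\,X)^2\Big]. \tag{4.11}$$

The $X$ equation now reads $\tilde QQ=Z\equiv\mu\,(X-{\rm Tr}\,X/\tilde N)$. Eliminating $X$ gives

$$\frac1{2\mu}\Big[{\rm Tr}\,(\tilde QQ)^2-\frac1N({\rm Tr}\,\tilde QQ)^2\Big],$$

which cancels the term produced by the traceless $\Phi$.

On the dual side, (3.11) with ${\rm tr}\,\Phi=0$ gives $\varphi=\varphi_0-{\rm Tr}\,X/\tilde N$, with $\varphi_0$ traceless. Then $\mu u_0$ cancels (4.11), leaving

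$$\mathcal W={\rm Tr}\,\tilde D\varphi_0D+\frac1\mu{\rm Tr}\,Z\tilde DD-\frac\mu2{\rm tr}\,\varphi_0^2 .$$

We integrate out $\varphi_0$ and put $M=Z+\frac12(\tilde DD-{\rm Tr}\,\tilde DD/\tilde N)$. The result is the SU($\tilde N$) theory with $\mathcal W={\rm Tr}\,M\tilde DD/\mu$, which is the dual of [1].

## 5 Mass spectrum

We return to U($N$), with $N_f<3N/2$ and equal quark masses. We work near the chiral limit and define

$$\eta=\Big|\frac\mu{\mu_*}\Big|\ll1,\qquad \varepsilon=\frac{\Omega^2}{|\mu_*|}=\gamma|\nu-\mu|,\qquad \Lambda_*^b=\frac{\Lambda_1^{3N-N_f}}{\mu_*^N}. \tag{5.1}$$

Here $\Lambda_*$ is the $\mathcal N=2$ scale at the $\nu=\infty$ end of our line of theories.

### 5.1 The $r=N$ and zero vacua

Let $m\to0$ with the other parameters fixed. The $F$-term equations of (4.6) are solved by

$$M=\mu_*m\,{\rm diag}(0_k,1_{N_f-k}),\qquad \tilde DD=-\mu m\,{\rm diag}(1_k,0_{N_f-k}),\qquad k\le\tilde N . \tag{5.2}$$

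The case $k=\tilde N$ is the $r=N$ vacuum. The cases $k<\tilde N$ are the zero vacua with $r=k$.

The last $N_f-k$ dyon flavors have mass $d=|\mu_*m/\mu|$. Put $v^2=-\mu m$, so that $|\Omega v/\mu|^2=\varepsilon d$. The mesons fall into three blocks.

**The $(N_f-k)^2$ block.** No dyon of these flavors condenses, so there is no mixing and

$$m_M=\varepsilon . \tag{5.3}$$

**The off-diagonal blocks.** Each meson mixes with one dyon. In canonical normalization the mass matrix is

$$\begin{pmatrix}-\Omega^2/\mu_*&\Omega v/\mu\\ \Omega v/\mu&\mu_*m/\mu\end{pmatrix}. \tag{5.4}$$

Its determinant vanishes. We get $2k(N_f-k)$ Goldstone multiplets and as many multiplets of mass $\varepsilon+d$.

**The $k^2$ block.** Each meson mixes with $(\delta D+\delta\tilde D)/\sqrt2$. The mixing has magnitude $\sqrt{2\varepsilon d}$, and the dyon has no diagonal mass term. The masses are

$$\tfrac12\Big(\sqrt{\varepsilon^2+8\varepsilon d}\pm\varepsilon\Big). \tag{5.5}$$

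The remainder $\rho$ shifts the coefficient of ${\rm Tr}\,X^2$ by an amount of order $\mu(d/\Lambda)^b$. Relative to $|\nu-\mu|$ this is $\eta^{\tilde N-1}|m/\Lambda_*|^b$, which is negligible.

Thus, as $m\to0$, all $N_f^2$ mesons tend to the common mass $\varepsilon$. The states whose masses vanish with $m$ are dyons and dual gauge multiplets.

This shows where the argument for $m_M\lesssim m$ in [11] goes too far. It matches chiral anomalies at all energies above $m$. But the quartic coupling becomes a mass term in (4.6), and it breaks chiral symmetry below $\varepsilon$ however small $m$ is.

### 5.2 The $\Lambda$ vacua

Set $m=0$ and let $M$ have full rank. The dyons are then massive, and gaugino condensation in SU($\tilde N$) gives, by (4.7),

$$\mathcal W=-\frac1{2\mu_*}{\rm Tr}\,M^2-\tilde NS,\qquad S=\Big(\frac{\det M}{\Lambda_1^{3N-N_f}}\Big)^{1/\tilde N}. \tag{5.6}$$

The stationary points obey $M^2=-\mu_*S$. Hence

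$$M=M_0\,\sigma,\qquad \sigma={\rm diag}(-1_r,1_{N_f-r}),\qquad |M_0|=|\mu_*\Lambda_*|,\qquad |S|=|\mu_*\Lambda_*^2| . \tag{5.7}$$

These are the $\Lambda$ vacua of [10]. The dyon mass, the glueball scale and the meson mass behave as

$$\Big|\frac{M_0}\mu\Big|=|\Lambda|\,\eta^{\tilde N/b},\qquad |S|^{1/3}=|\mu\Lambda^2|^{1/3}\eta^{N_f/3b},\qquad \varepsilon\approx\gamma|\mu|\,\eta . \tag{5.8}$$

For $N_f<3N/2$ the exponents satisfy $\tilde N/b<N_f/3b<1$. At small $\eta$ we therefore have

$$\varepsilon\ll|S|^{1/3}\ll|M_0/\mu|\ll\Omega .$$

The dyons decouple at weak coupling, and the mesons are lighter than the glueballs. The remainder $\rho$ has relative size $\eta^{\tilde N-1}$. So the action of Sec. 4 applies in these vacua too.

Expanding (5.6) to second order, we find

$$\mathcal W^{(2)}=-\frac1{2\mu_*}\Big[{\rm Tr}\,\delta M^2+{\rm Tr}\,(\sigma\,\delta M)^2-\frac1{\tilde N}({\rm Tr}\,\sigma\,\delta M)^2\Big]. \tag{5.9}$$

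With the metric (4.9), the spectrum is as follows.

| Component of $\delta M$ | Multiplets | Mass |
|---|---|---|
| off-diagonal blocks | $2r(N_f-r)$ | $0$ |
| diagonal blocks, ${\rm Tr}\,\sigma\,\delta M=0$ | $r^2+(N_f-r)^2-1$ | $2\varepsilon$ |
| proportional to $\sigma$ | $1$ | $(b/\tilde N)\,\varepsilon$ |

The ratio of the two nonzero masses is $(N-\tilde N)/2\tilde N$, with no free parameter.

## 6 Large $\mu$

### 6.1 Continuation to $\mathcal N=1$ SQCD

Keep $m=0$, $\nu=\mu$ and $\Lambda_1$ fixed, and increase $\mu$. Eventually $\Phi$ and $X$ decouple, leaving massless $\mathcal N=1$ SQCD. By Sec. 2 only $D$ terms change along the way. If they cause no phase transition, the infrared theory is the one derived in Sec. 4, and we obtain Seiberg's duality.

The earlier approaches also assumed continuity in $\mu$. In addition, they needed $N_f^2$ new massless fields to appear at $\mu=\infty$. On our path the massless spectrum is already complete at small $\mu$.

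At the large-$\mu$ end $\Lambda_1$ is the only scale, so $\Omega\sim\Lambda_1$ up to logarithms. The theory of [11] with $\mu_*\gg\Lambda_1$ is a small perturbation of this one. As $m\to0$ its mesons have mass

$$m_M\sim\Lambda_1^2/|\mu_*| . \tag{6.1}$$

Chernyak [13] obtained this scale from the postulated magnetic action and criticized the estimates of [11].

### 6.2 A bound on the meson mass

We now derive an upper bound directly in the theory without $X$, for $\mu_*\gg\Lambda_1,m$. The continuity assumption is not needed. The method follows the positivity bounds on quark masses in QCD [18].

Choose a block of at least two flavors with a common condensate $M_+\ne0$. Let $T$ be a traceless Hermitian matrix in this block, with ${\rm Tr}\,T^2=1$, and put $O={\rm Tr}\,T\tilde QQ$. For a source $\delta\mathcal W=jO$, define the Euclidean response by $\delta\langle O\rangle=G(p^2)\,j$.

The value $\chi=G(0)$ is known exactly. The Konishi anomaly [19] gives $m_AM_A-M_A^2/\mu_*=S$ for each flavor. A traceless variation within the block leaves $S$ unchanged at first order, so

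$$\chi=\frac{\mu_*M_+}{2M_+-\mu_*m}. \tag{6.2}$$

For the block with $M_+\approx\mu_*m$, this is $\mu_*$ in the $r=N$ vacuum and approximately $\mu_*$ in the zero vacua. In the $\Lambda$ vacua it tends to $\mu_*/2$ at small $m$.

In a supersymmetric vacuum the chiral operator $O$ creates chiral multiplets, which may be multiparticle states. Let $m_n>0$ be their masses and $c_n$ their complex residues. The correlator $\Pi=\langle OO^\dagger\rangle$ and the response then have the representations

$$\Pi(p^2)=\sum_n\frac{|c_n|^2}{p^2+m_n^2},\qquad G(p^2)=-\sum_n\frac{c_n^2\,m_n}{p^2+m_n^2}, \tag{6.3}$$

up to subtractions, which cancel below.

Choose a momentum $q\ll\mu_*$ that is large compared with $\Lambda_1$ and $|\mu_*m|^{1/2}$. At this momentum the original theory is weakly coupled and the condensates are small corrections. The quark loop gives

$$q^2\sum_n\frac{|c_n|^2}{(q^2+m_n^2)^2}=-q^2\Pi'(q^2)\approx\frac N{16\pi^2z^2}, \tag{6.4}$$

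where $z(q)$ is the logarithmic quark wave function factor.

Integrating out $\Phi$ produces no $j^2$ term in the superpotential, as (2.4) shows. The operator product expansion of $G(q^2)$ therefore contains no positive power of $\mu_*$, apart from condensates that are small on the scale $q$. Thus $G(q^2)$ and $q^2G'(q^2)$ are $O(q)$ up to logarithms, and are much smaller than $\chi$.

For $p<q$, Eq. (6.3) implies

$$G(p^2)-G(q^2)+(q^2-p^2)\,G'(q^2)=-\sum_n\frac{c_n^2\,m_n\,(q^2-p^2)^2}{(p^2+m_n^2)(q^2+m_n^2)^2}. \tag{6.5}$$

Using $m_n/(p^2+m_n^2)\le1/2p$ and (6.4), we obtain

$$|G(p^2)|\le\frac{Nq^2}{32\pi^2z^2\,p}+O(q). \tag{6.6}$$

Define $m_M$ as the smallest momentum at which $|G|$ falls to $|\chi|/2$. For a single pole this is the pole mass. Up to the perturbative and power corrections just neglected, (6.6) gives

$$m_M\le\frac{Nq^2}{16\pi^2z^2\,|\chi|}. \tag{6.7}$$

We take $q^2$ to be a fixed large multiple of $\Lambda_1^2+|\mu_*m|$. Then in all three families of vacua, up to logarithms,

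$$m_M\lesssim|m|+\frac{\Lambda_1^2}{|\mu_*|}. \tag{6.8}$$

In the $r=N$ and zero vacua, weakly coupled dyons cannot produce this falloff. In a theory of dyons alone, $\chi$ arises from the contact term $\frac12\mu_*j^2$ implied by (3.10). The vertex $j\,{\rm Tr}\,T\tilde DD$ contributes only through loops, since these dyon flavors do not condense. So $G$ would remain close to $\chi$. That description must therefore fail at or below the scale (6.8). The inequality alone does not show that the new states form one elementary multiplet; this comes from Secs. 4 and 6.1.

The first term in (6.8) is attained in the semiclassical Higgs regime $\mu_*m\gg\Lambda_1^2$, where $m_M=2|m|$ at tree level. The second is attained by (6.1), and it dominates throughout the domain considered in [11].

## 7 Summary and Conclusions

We have constructed a line of theories with the $F$ terms of $\mathcal N=1$ SQCD, one end of which is a weak deformation of $\mathcal N=2$ SQCD. At that end the Seiberg–Witten solution generates the term $\frac\mu2{\rm Tr}\,X^2$, which cancels the bare mass of the singlet in the chiral limit. The singlet becomes the Seiberg meson. We derived the superpotential (4.6), the scale relation (4.7) and the kinetic terms (4.9) at weak coupling for $N+2\le N_f\le2N-2$, and extended the construction to SU($N$).

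For $N_f<3N/2$ the same action describes the $r=N$, zero and $\Lambda$ vacua near the chiral limit. At small quark mass, the meson mass is set by the quartic coupling. In the theory without the singlet it obeys the bound (6.8).

Two questions remain open. We have not excluded a phase transition driven by $D$ terms between the ends of the line. Nor have we tested the proposal of [11] that, in the theory without the singlet, $M$ descends from a particular stringy meson of the Abelian sector.
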